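\documentclass[reqno,10pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs,framed,xcolor}
\usepackage[colorlinks]{hyperref}
\definecolor{shadecolor}{gray}{0.9}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mm}{\mathsf{m}}
\newcommand{\IG}{\mathsf{IG}}
\newcommand{\PG}{\mathsf{PG}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Ms}{\mathscr{M}^{\mathrm{sym}}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\Br}{\mathcal{B}}
\newcommand{\PB}{\mathcal{PB}}
\newcommand{\TL}{\mathcal{TL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\gL}{\mathrel{\mathscr{L}}}
\newcommand{\gR}{\mathrel{\mathscr{R}}}

\begin{document}

\title{Mediators and the idempotents of diagram monoids}
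\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the maximal subgroups of the free idempotent-generated semigroups over the Brauer, Temperley--Lieb and partial Brauer monoids, in every degree $n$ and every rank $r$. Apart from an explicit list of free groups in small corank, they are $\Z\times\Sym_r$, $\Z$ and $\Z\times\Sym_r$ respectively. We also determine the maximal subgroups of the free projection-generated regular $*$-semigroups. For the Brauer monoid these are $\Z/2\times\Sym_r$, again outside small corank. Our tool resembles the mediators of Berger and Funk. The factor $\Z$ comes from the asymmetry of a universal mediator.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $E$ be the set of idempotents of a semigroup. The \emph{free idempotent-generated semigroup} $\IG(E)$ has a generator $x_e$ for each $e\in E$, and a relation $x_ex_f=x_{ef}$ whenever $\{ef,fe\}$ meets $\{e,f\}$. It goes back to Nambooripad's theory of biordered sets \cite{N}. Every group is a maximal subgroup of some $\IG(E)$ \cite{GR1}, but finding these groups for a given semigroup has proved difficult. For the full transformation monoid of degree $n$ one gets the symmetric group $\Sym_r$ in rank $r\leq n-2$ \cite{GR2}. For the full linear monoid, Dolinka and Gray \cite{DG} obtained the general linear group in rank $r<n/3$.

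East, Gray, Azeef Muhammed and Ru\v{s}kuc \cite{EGMR2} single out the partition, Brauer and Temperley--Lieb monoids as cases that had resisted such a computation. They settle the first, where the answer is $\Z\times\Sym_r$ for $r\leq n-2$. Our purpose is to settle the other two, which to our knowledge have remained open, and the partial Brauer monoid as well (Thms.\ \ref{thm:small}, \ref{thm:B}, \ref{thm:TL} and \ref{thm:PB}).

A diagram monoid has an involution, so it also has a \emph{free projection-generated regular $*$-semigroup} $\PG(P)$ \cite{EGMR1}. For the Temperley--Lieb monoid \cite{EGMR1}, and for the partition monoid in rank $r\leq n-2$ \cite{EGMR2}, the maximal subgroups of $\PG(P)$ are those of the monoid itself. We find that this pattern persists for the partial Brauer monoid when $r\le n-4$. It fails for the Brauer monoid, where a factor $\Z/2$ appears.

The language of mediators comes from Berger and Funk \cite{BF}. They ask for the law $(xy)^*=y^*x^*$ only locally, and describe a semigroup by a groupoid together with a \emph{mediator}, a family of arrows $\mm_{ab}$ standing for the products of two projections. The global law then becomes a separate symmetry condition $\mm_{ab}^{-1}=\mm_{ba}$. A similar separation holds for the free objects. For a regular $*$-semigroup $S$ there are functors
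\[
\M(S)\longrightarrow\Ms(S)\longrightarrow\sG(S)
\]
from the groupoid of the universal mediator to that of the universal symmetric mediator, and on to the groupoid of $S$. Their vertex groups are the maximal subgroups of $\IG(E)$, $\PG(P)$ and $S$ (Thm.\ \ref{thm:univ}). The first functor kills the \emph{defects} $\mm_{ab}\mm_{ba}$. Our main step is to show, by calculations on at most six points at a time, that in a diagram monoid these defects are powers of a single central element. What remains is a question of simple connectivity.

Thm.\ \ref{thm:univ} is derived from the presentation in \cite{BMM,GR1}. It is close to presentations in \cite{EGMR2}, which already exhibit the subgroups of $\PG(P)$ as quotients of those of $\IG(E)$. The link between a factor $\Z$ and the floating components of a product of diagrams is also due to \cite{EGMR2}. The computations for the three monoids are new, and they do not use the results on transformation or partition monoids. We do not treat the Motzkin monoid.

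Table \ref{tab} summarizes the outcome. In all cases it omits, the groups are free and Thm.\ \ref{thm:small} gives their ranks.

\begin{table}[h]
\caption{A map of the results}\label{tab}
\begin{tabular}{llll}
monoid & range & subgroup of $\IG(E)$ & subgroup of $\PG(P)$\\ \hline
Brauer & $r\leq n-4$, $n\geq5$ & $\Z\times\Sym_r$ & $\Z/2\times\Sym_r$\\
Temperley--Lieb & $r\leq n-4$ & $\Z$ & trivial, by \cite{EGMR1}\\
partial Brauer & $r\leq n-4$ & $\Z\times\Sym_r$ & $\Sym_r$
\end{tabular}
\end{table}

\section{Mediators}

\subsection{Terminology and first properties}

Throughout this section $S$ is a \emph{regular $*$-semigroup}, called an involutive semigroup in \cite{BF}. Thus $x^{**}=x=xx^*x$ and $(xy)^*=y^*x^*$. We write $E$ for its idempotents and $P$ for its \emph{projections} $p=p^2=p^*$. Projections are ordered by $a\leq u$ if $au=ua=a$. Two projections $a,b$ are \emph{friends} if $aba=a$ and $bab=b$.

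The following facts are standard, cf.\ \cite{NS,EM}. A product of two projections is idempotent. If $u,b\in P$, then
\[
u\cdot b:=ubu
\]
is a projection. The only projection in the $\mathscr R$-class of $x$ is $xx^*$, and the only one in its $\mathscr L$-class is $x^*x$. Each idempotent $e$ equals $ab$ for a unique pair of friends, namely $a=ee^*$ and $b=e^*e$.

The groupoid $\sG(S)$ has object set $P$ and an arrow $x:x^*x\to xx^*$ for each $x\in S$. Composition is multiplication. The vertex group at $p$ is the maximal subgroup of $S$ at $p$.

\begin{definition}
A \emph{pivot} of a pair of friends $a,b$ is a projection of the form $u\cdot b$ with $a\leq u\in P$, or of the form $u\cdot a$ with $b\leq u\in P$.
\end{definition}

\begin{lemma}\label{lem:pivot}
A pivot $c$ of $a,b$ is a friend of both $a$ and $b$. Moreover $acb=ab$ and $bca=ba$.
\end{lemma}
\begin{proof}
By symmetry let $c=ubu$ with $a\leq u$. Then $aca=aba=a$ and $cac=ubabu=c$. Since $ub$ is idempotent we have $acb=a(ub)^2=ab$ and $cbc=c$. Hence $bcb=babcb=ba(ub)^3=bab=b$. Applying $*$ to $acb=ab$ gives $bca=ba$.
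\end{proof}

\begin{definition}\label{def:med}
A \emph{mediator} on $S$, in a groupoid with object set $P$, is a family of arrows $\mm_{ab}:b\to a$, one for each ordered pair of friends, such that
\begin{equation}\label{eq:med}
\mm_{ab}=\mm_{ac}\mm_{cb}\quad\text{whenever $c$ is a pivot of $a,b$.}
\end{equation}
Mediators in a group are defined by the same equation. A mediator is \emph{symmetric} if $\mm_{ab}\mm_{ba}=1$ for all friends $a,b$.
\end{definition}

Taking $a=b=c$ gives $\mm_{aa}=1$. By Lem.\ \ref{lem:pivot} the products $ab$ form a symmetric mediator in $\sG(S)$.

\begin{remark}
In \cite{BF} a mediator is defined on all pairs of projections and is required to preserve the order. Diagram monoids do not meet this requirement: the generators of $\TL_3$ satisfy $e_1\leq1$, but not $e_1e_2\leq e_2$. We therefore keep only friendly pairs and impose \eqref{eq:med} instead. We use the language of \cite{BF}, but none of its theorems.
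\end{remark}

\subsection{The universal mediator}

Let $\M(S)$ be the groupoid on $P$ presented by generators $\mm_{ab}$ and relations \eqref{eq:med}. Let $\Ms(S)$ be its quotient by the relations $\mm_{ab}\mm_{ba}=1$. We write
\[
\pi:\M(S)\to\sG(S)\,;\quad\mm_{ab}\mapsto ab\,.
\]
This functor factors through $\Ms(S)$.

We need two known results. The first concerns the \emph{Graham--Houghton complex}. Its vertices are the $\mathscr R$-classes and the $\mathscr L$-classes of $S$, and each idempotent is an edge joining its two classes. A $2$-cell is attached along a cycle of idempotents $e\gR f\gL h\gR g\gL e$ whenever some $t\in E$ satisfies
\begin{equation}\label{eq:sing}
te=e\,,\quad tg=g\,,\quad et=f\,,\quad gt=h\,,
\end{equation}
and likewise for the left-right dual condition. The maximal subgroup of $\IG(E)$ at $x_e$ is the fundamental group of this complex at an endpoint of $e$ \cite{BMM,GR1}.

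Second, the semigroup
\[
\PG(P)=\langle\, x_u\ (u\in P)\mid x_u^2=x_u\,,\ (x_ux_v)^2=x_ux_v\,,\ x_ux_vx_u=x_{uvu}\,\rangle
\]
is a regular $*$-semigroup whose projections are exactly the $x_u$ \cite{EGMR1}.

In both semigroups it suffices to find the maximal subgroups at projections, since every idempotent is $\mathscr R$-related to one.

\begin{shaded}
\begin{theorem}\label{thm:univ}
Let $p\in P$. The maximal subgroups at $x_p$ of $\IG(E)$ and of $\PG(P)$ are isomorphic to the vertex groups at $p$ of $\M(S)$ and of $\Ms(S)$ respectively.
\end{theorem}
\end{shaded}
\begin{proof}
Each vertex of the Graham--Houghton complex lies on exactly one edge which is a projection. Contract these edges. The vertex set becomes $P$, and we write $\mm_{ab}:b\to a$ for the edge $ab$, so that $\mm_{aa}=1$. A $2$-cell with $e=ab$, $f=ab'$, $g=a'b$, $h=a'b'$ imposes
\begin{equation}\label{eq:cell}
\mm_{ab}^{-1}\mm_{ab'}=\mm_{a'b}^{-1}\mm_{a'b'}\,.
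\end{equation}
Suppose \eqref{eq:sing} holds and put $u=tt^*$. Then $ue=e$ and $ug=g$, so $a,a'\leq u$. Since $tu=u$ we have $fu=eu$, whence
\[
u\cdot b'=(fu)^*fu=(eu)^*eu=u\cdot b=:c\,.
\]
Under \eqref{eq:med} both sides of \eqref{eq:cell} equal $\mm_{cb}^{-1}\mm_{cb'}$.

Conversely let $a,b$ be friends, $a\leq u$ and $c=u\cdot b$. Then $e=ab$, $f=ac$, $g=cb$, $h=c$ satisfy \eqref{eq:sing} with $t=u$, and \eqref{eq:cell} reads $\mm_{ab}=\mm_{ac}\mm_{cb}$. The dual $2$-cells correspond in the same way to the pivots $u\cdot a$. This proves the first assertion.

Friends and pivots are the same in $\PG(P)$ as in $S$. So $\mm_{ab}\mapsto x_ax_b$ defines a functor $\Theta:\Ms(S)\to\sG(\PG(P))$. We show that it is an isomorphism.

Adjoin a symbol $0$ to the set of arrows of $\Ms(S)$. For $u\in P$ and an arrow $g$ with codomain $b$, put
\[
\lambda_u(g)=\mm_{u\cdot b,\,b}\,g\quad\text{if }bub=b\,,
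\]
in which case $u\cdot b$ and $b$ are friends. Put $\lambda_u(g)=0$ otherwise, and $\lambda_u(0)=0$. If $yy^*=b$, then $bub=b$ is equivalent to $ub\gL b$, and hence to $uy\gL y$. By induction, for $s=u_j\cdots u_1$ the value $\lambda_{u_j}\cdots\lambda_{u_1}(g)$ is nonzero exactly when $sb\gL b$, and its codomain is then $sbs^*$.

To check the relations of $\PG(P)$ for the $\lambda_u$ we may therefore assume that both sides are nonzero. Clearly $\lambda_u^2=\lambda_u$. Put $b_1=u\cdot b$, $b_2=v\cdot b_1$ and $b_3=u\cdot b_2=(uvu)\cdot b$. Then $b_3$ is a pivot of $b_2,b_1$, and $b_1$ is a pivot of $b_3,b$. Using symmetry,
\[
\mm_{b_3b_2}\mm_{b_2b_1}\mm_{b_1b}=\mm_{b_3b_2}\mm_{b_2b_3}\mm_{b_3b_1}\mm_{b_1b}=\mm_{b_3b}\,.
\]
So $\lambda_u\lambda_v\lambda_u=\lambda_{uvu}$. Finally $(\lambda_u\lambda_v)^2=\lambda_{uvu}\lambda_v=\lambda_u\lambda_v$, because the last two composites pass through the same codomains. Thus $\PG(P)$ acts.

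Every arrow of $\Ms(S)$ has the form $g=\mm_{b_jb_{j-1}}\cdots\mm_{b_1b_0}$. The element $\Theta(g)=x_{b_j}\cdots x_{b_0}$ sends $1_{b_0}$ to $g$. Hence $\Theta$ is faithful.

An element $x\in\PG(P)$ with $x^*x=x_{b_0}$ can be written $x_{u_j}\cdots x_{u_1}x_{b_0}$. It does not send $1_{b_0}$ to $0$, so each $b_i=u_i\cdot b_{i-1}$ is a friend of $b_{i-1}$. The identity $x_ux_b=(x_ux_b)^2=x_{u\cdot b}x_b$ gives $x=x_{b_j}\cdots x_{b_0}$. Hence $\Theta$ is full.
\end{proof}

\subsection{Defects and squares}

The \emph{defect} of a pair of friends is the loop $z(a,b)=\mm_{ab}\mm_{ba}$ at $a$ in $\M(S)$.

\begin{definition}
A \emph{square} is a cycle $(a,c,b,d)$ of projections in which opposite corners are friends, $c$ and $d$ are pivots of $a,b$, and $a$ and $b$ are pivots of $c,d$. It is \emph{even at $a$} if $z(a,c)=z(a,d)$, and similarly at the other corners.
\end{definition}

By \eqref{eq:med}, the two routes from any corner of a square to the opposite corner give the same arrow.

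\begin{lemma}\label{lem:defect}
\leavevmode
\begin{enumerate}
\item In a square $(a,c,b,d)$ we have $z(a,c)\,\mm_{ad}=\mm_{ad}\,z(d,b)$.
\item A square which is even at one corner is even at all four.
\item If $(a,c_i,b,c_j)$ is a square for all distinct $i,j\in\{1,2,3\}$, then these squares are even.
\end{enumerate}
\end{lemma}
\begin{proof}
1. We have $\mm_{ac}\mm_{ca}\mm_{ad}=\mm_{ac}\mm_{cb}\mm_{bd}=\mm_{ad}\mm_{db}\mm_{bd}$.

2. We always have $z(a,d)\mm_{ad}=\mm_{ad}z(d,a)$. Together with 1, this shows that evenness at $a$ is equivalent to evenness at $d$.

3. By 1, both $z(a,c_1)$ and $z(a,c_2)$ equal $\mm_{ac_3}z(c_3,b)\mm_{ac_3}^{-1}$.
\end{proof}

A \emph{central element} of a groupoid is a family of loops $\zeta_a$, one at each object, with $\zeta_ag=g\zeta_b$ for every $g:b\to a$. Imposing all the relations $\zeta_a=1$ divides the vertex group at $a$ by $\langle\zeta_a\rangle$.

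\section{Diagram monoids}

\subsection{States and moves}

Let $[n]=\{1,\dots,n\}$. The \emph{partial Brauer monoid} $\PB_n$ consists of the partitions of two rows of $n$ points into blocks of size at most two. One multiplies by stacking and discarding floating components. The involution exchanges the rows. The \emph{rank} is the number of blocks meeting both rows. The \emph{Brauer monoid} $\Br_n$ consists of the elements without singletons, and the \emph{Temperley--Lieb monoid} $\TL_n$ of the planar elements of $\Br_n$. All three are regular $*$-semigroups.

From now on $S$ is one of these monoids. Friends have equal rank, and we write $\M_r$ for the part of $\M(S)$ on the projections of rank $r$.

A projection has the same blocks within its two rows, and its other blocks are vertical. We identify it with a \emph{state}, that is, a division of $[n]$ into \emph{cups} (blocks of size two), \emph{dots} (singletons) and \emph{free points} (ends of vertical blocks). States of $\Br_n$ have no dots. Such a state lies in $\TL_n$, and is called \emph{planar}, if no two cups cross and no free point lies under a cup.

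We have $a\leq u$ exactly when each cup or dot of $u$ is also one of $a$. A single cup or dot $e$ is regarded as the state whose other points are free. Every state is the product of its cups and dots, and these commute.

Let $a\cup b$ be the multigraph on $[n]$ whose edges are the cups of $a$ and the cups of $b$. The states $a,b$ are friends exactly when $a$, $b$ and $ab$ have the same rank. This means that every component of $a\cup b$ containing a free point of either state is a path, possibly of length $0$, from a free point of $b$ to a free point of $a$. The arrow $\pi(\mm_{ab})=ab$ is the bijection of free points given by these paths. In this way the vertex groups of $\sG(\Br_n)$ and $\sG(\PB_n)$ in rank $r$ are identified with $\Sym_r$.

Let $e$ be a cup or dot of a friend of $b$. If $e$ belongs to $b$, then $e\cdot b=b$. Otherwise $e\cdot b$ arises from $b$ by one of the following replacements.
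\[
\begin{array}{llll}
e&\text{in }b&\text{in }e\cdot b&\text{name}\\ \hline
\text{cup }ij&\text{cups }ii',\ jj'&\text{cups }ij,\ i'j'&\text{swap}\\
\text{cup }ij&\text{free point }i,\text{ cup }jj'&\text{cup }ij,\text{ free point }j'&\text{slide}\\
\text{cup }ij&\text{dots }i,\ j&\text{cup }ij&\text{join}\\
\text{dot }i&\text{cup }ij&\text{dots }i,\ j&\text{cut}\\
\text{cup }ij&\text{dot }i,\text{ cup }jj'&\text{cup }ij,\text{ dot }j'&
\end{array}
\]
The four named replacements are the \emph{moves}. Swaps and slides are called \emph{flips}. The reverse of a move is a move. The \emph{support} of a move is the set of points displayed. In $\TL_n$ we only consider flips between planar states.

If $a,b$ are friends in $\Br_n$ or $\PB_n$ and $e$ is a cup or dot of $a$, then $e\cdot b$ is a pivot of $a,b$. In the planar case $e$ need not lie in the monoid, and we use the following.

\begin{lemma}\label{lem:planar}
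Let $a,b$ be friends in $\TL_n$ and let $e$ be a cup of $a$. If all cups of $a$ strictly under $e$ belong to $b$, then $e\cdot b$ is a pivot of $a,b$ in $\TL_n$.
\end{lemma}
\begin{proof}
The state $u$ formed by $e$ and the cups of $a$ under it is planar. It satisfies $a\leq u$ and $u\cdot b=e\cdot b$.
\end{proof}

\subsection{The length mediator}

Let $k(a)$ be the number of cups of $a$. Let $\gamma(a,b)$ be the number of cycles of $a\cup b$, a common cup counting as a cycle. For friends $a,b$ put
\[
\ell(a,b)=\tfrac12\bigl(k(a)+k(b)\bigr)-\gamma(a,b)\,.
\]
This \emph{length} is positive unless $a=b$. It is $1$ for a flip, $\frac12$ for a cut or join, and always an integer in $\Br_n$.

\begin{lemma}\label{lem:length}
The length is a mediator in the group $\frac12\Z$. The induced functor $\ell$ on $\M(S)$ takes integer values on loops.
\end{lemma}
\begin{proof}
Let $x$ be a friend of $b$ and $e$ a cup or dot of $x$. If $e$ is a cup not in $b$, then passing from $b$ to $e\cdot b$ splits a doubled edge off the component of $e$ in $x\cup b$. What remains of that component is a cycle exactly when the component was one. So $\gamma(x,e\cdot b)=\gamma(x,b)+1$. In all other cases the cycles are unchanged. Hence $\ell(x,b)-\ell(x,e\cdot b)$ does not depend on $x$.

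Apply this to the cups and dots of a projection $u$ in turn, using Lem.\ \ref{lem:pivot}. It follows that $\ell(x,b)-\ell(x,u\cdot b)$ is the same for all friends $x\leq u$ of $b$. Comparing $x=a$ with $x=c=u\cdot b$ gives $\ell(a,b)-\ell(a,c)=\ell(c,b)$. As $\ell(a,b)=\ell(b,a)$, this proves \eqref{eq:med}. The last assertion holds because $\ell(a,b)\equiv\frac12k(a)-\frac12k(b)$ modulo $\Z$.
\end{proof}

\begin{remark}
Consider the monomials $q^ix$ in the Brauer algebra with invertible loop parameter $q$. For $x$ of rank $n-2k$ put $(q^ix)^*=q^{-i-2k}x^*$. Then $y^{**}=y=yy^*y$ for every monomial $y$, and the projections are the elements $\hat a=q^{-k(a)}a$. For friends we find $\hat a\hat b\hat a=q^{-2\ell(a,b)}\hat a$. So the mediator $\hat a\hat b$ becomes symmetric on setting $q^2=1$. This is the source of the factors $\Z$ and $\Z/2$ in Thm.\ \ref{thm:B}.
\end{remark}

\begin{lemma}\label{lem:gen}
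For friends $a,b$ there is a path of moves along which $\mm_{ab}$ factors, and along whose reverse $\mm_{ba}$ factors. Thus the moves generate $\M(S)$, and killing their defects yields $\Ms(S)$.
\end{lemma}
\begin{proof}
Let $a\neq b$. If one state, say $a$, has a dot $e$ which the other lacks, then $e\cdot b$ is a pivot obtained from $b$ by a cut. Otherwise the states have the same dots and the same number of cups. Choose a cup $e$ of $a$ not in $b$, innermost among such cups. Then $e\cdot b$ is obtained from $b$ by a flip. It is a pivot, also in $\TL_n$ by Lem.\ \ref{lem:planar}. Now use induction on $2\ell(a,b)$.
\end{proof}

\subsection{Small corank}

\begin{theorem}\label{thm:small}
The maximal subgroups of $\IG(E)$ and $\PG(P)$ are trivial in rank $n$, and for $\PB_n$ also in rank $n-1$. In the following cases they are free, of ranks $2\varepsilon-v+1$ and $\varepsilon-v+1$ respectively.
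\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
S&\TL_n&\Br_n&\Br_4&\PB_n&\PB_n\\
r&n-2&n-2&0&n-2&n-3\\ \hline
v&n-1&\binom n2&3&2\binom n2&4\binom n3\\
\varepsilon&n-2&(n-2)\binom n2&3&(n-1)\binom n2&3(n-2)\binom n3
\end{array}
\]
\end{theorem}
\begin{proof}
In the trivial cases a state has no friend but itself. In the tabulated cases the graph of states and moves is connected, with $v$ vertices and $\varepsilon$ edges, and all friends satisfy $\ell(a,b)\leq1$.

By Lem.\ \ref{lem:length}, a pivot $c$ other than $a$ and $b$ requires $\ell(a,c)=\ell(c,b)=\frac12$. This occurs only for $\PB_n$ in rank $n-3$, when $a$ and $b$ have the same free points and different single cups. Then $c$ is the state with these free points and no cup, and it is indeed a pivot. These are also the only distinct friends not related by a move, and \eqref{eq:med} merely eliminates their generators.

So $\M_r$ is free on the $2\varepsilon$ directed moves, and its symmetric quotient is the fundamental groupoid of the graph. Apply Thm.\ \ref{thm:univ}.
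\end{proof}

\subsection{Two sources of squares}

\begin{lemma}\label{lem:disjoint}
Two moves at a state of $\Br_n$ or $\PB_n$ with disjoint supports span a square. The same holds in $\TL_n$ if one support lies entirely to the left of the other.
\end{lemma}
\begin{proof}
The fourth corner is obtained by performing both moves. In the last case it is planar, since planarity is a condition on two cups, or on a cup and a free point, at a time.

Opposite corners $a,b$ are friends. Within either support choose a cup or dot $e$ of $a$, innermost in the planar case. Then $e\cdot b$ is a pivot. It agrees with $a$ on that support and with $b$ elsewhere.
\end{proof}

A \emph{unit} of a state of $\Br_n$ is a cup or a free point. A flip acts on two units, not both free. Two such units can be rearranged in three ways, and the resulting states form a \emph{triangle} of flips.

Now fix three units of a state, at most one of them free, and let $W$ be their union. The fifteen states obtained by rearranging $W$, keeping the rank, form a \emph{patch}. If $|W|=5$, we add a dummy sixth point and pair it with the free point. In either case the states of the patch become the perfect matchings of a six-element set. Any two are friends. Two distinct ones are \emph{adjacent}, meaning related by a flip, exactly when they share a pair. The matchings containing a given pair form a triangle.

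\begin{lemma}\label{lem:patch}
In a patch of $\Br_n$ the following hold.
\begin{enumerate}
\item Let $a,b$ share no pair, and let $e$ be a pair of $a$. Exactly one common neighbour of $a$ and $b$ contains $e$. It is a pivot of $a,b$, and it equals $e\cdot b$ if $e$ avoids the dummy.
\item Every $4$-cycle without chords is a square.
\item Let $a\neq c$ contain the pair $e$, and let $\tau$ be a transposition moving exactly one point of $e$. Then $(a,c,\tau c,\tau a)$ is a $4$-cycle without chords.
\end{enumerate}
\end{lemma}
\begin{proof}
1. The pairs of $a$ and $b$ form a hexagon. The only pair of $b$ disjoint from $e$ is the opposite side $e'$. So the required neighbour is the matching containing $e$ and $e'$. It equals $e\cdot b$ if $e$ avoids the dummy, and $e'\cdot a$ if $e'$ does. At least one of them does.

2 follows from 1.

3. We may take $e=12$, $\tau=(1\,3)$ and $a=12|34|56$. Then $a$ and $\tau a$ share $56$. As $\tau c$ contains $23$, the only pair it could share with $a$ is $56$, and that would force $c=a$. The same argument applies with $a$ and $c$ exchanged.
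\end{proof}

The three factorizations of $\mm_{ab}$ in 1 have the shape of the band relations of Birman, Ko and Lee \cite{BKL}.

We say that two flips at a state are \emph{linked} if they share exactly one unit and at most one of their three units is free. Linked flips lie in a common patch.

\section{The Brauer monoid}

\subsection{A central element}

For a flip from $a$ to $c$, with triangle $a,c,c'$, put
\[
t(a,c)=\mm_{ac}\mm_{cc'}\mm_{c'a}\,.
\]

\begin{proposition}\label{prop:delta}
Let $S=\Br_n$ with $n\geq5$, and let $r\leq n-4$. There is a central element $\delta$ of $\M_r$ such that $z(a,c)=\delta_a^2$ and $t(a,c)=\delta_a^3$ for every flip. It satisfies $\ell(\delta)=1$ and $\pi(\delta)=1$.
\end{proposition}
\begin{proof}
Consider linked flips from $a$ to $c$ and to $d$. Number the six points of their patch so that
\[
a=12|34|56\,,\qquad c=12|35|46\,,\qquad d=34|15|26\,.
\]
For $\tau=(1\,3)$ and $\tau'=(2\,4)$ we have
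\[
\tau a=\tau'a=14|23|56=:f\,,\qquad\tau c=\tau'd=23|15|46=:g\,.
\]
By Lem.\ \ref{lem:patch}, any two states $x,y$ containing $12$ satisfy $\mm_{xy}\mm_{y,\tau y}=\mm_{x,\tau x}\mm_{\tau x,\tau y}$. Composing these identities gives
\[
z(a,c)\,\mm_{af}=\mm_{af}\,z(f,g)\,,\qquad t(a,c)\,\mm_{af}=\mm_{af}\,t(f,g)\,.
\]
Using $\tau'$ and the pair $34$, we get the same equations with $d$ in place of $c$. So linked flips have the same $z$ and the same $t$.

The state $a$ has at least two cups and at least three units. Every slide is linked to a swap. The two swaps on cups $U,V$ are both linked to a flip on $U$ and a third unit. Swaps sharing exactly one cup are linked. So all flips at $a$ are connected by links, and $z_a=z(a,c)$ and $t_a=t(a,c)$ do not depend on $c$.

By their definitions, $z(a,c)\mm_{ac}=\mm_{ac}z(c,a)$ and $t(a,c)\mm_{ac}=\mm_{ac}t(c,c')$. Hence $z$ and $t$ are central, by Lem.\ \ref{lem:gen}. Moreover
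\[
t_a^2=t(a,c)\,t(a,c')=\mm_{ac}\mm_{cc'}\mm_{c'a}\mm_{ac'}\mm_{c'c}\mm_{ca}=z_a^3\,.
\]
So $\delta=tz^{-1}$ satisfies $\delta^2=z$, $\delta^3=t$ and $\ell(\delta)=3-2$. Only one free point can move within a triangle, so $\pi(z)=\pi(t)=1$.
\end{proof}

\subsection{The complex of numbered states}

Let $n=2k+r$. We define a $2$-complex $Y(k,r)$. A vertex is a state of $\Br_n$ of rank $r$ together with a numbering of its free points by $1,\dots,r$. The edges are the flips, where a slide passes the number of the old free point to the new one. The $2$-cells fill the triangles, the squares of Lem.\ \ref{lem:disjoint}, and the $4$-cycles without chords in patches. Each of these cycles returns every number to its place.

We compare it with a complex $X(n,r)$ whose vertices are the injections $[r]\to[n]$. An edge moves one number to an unoccupied point. There is a triangular cell for one number moving among three points, and a square cell for two numbers moving on disjoint pairs of points. This is the $2$-skeleton of the complex $\mathrm{Hom}(K_r,K_n)$, which by Babson and Kozlov \cite{BK} is homotopy equivalent to a wedge of $(n-r)$-spheres. In particular $X(n,r)$ is connected and simply connected for $n\geq r+2$.

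\begin{proposition}\label{prop:Y}
If $r\leq1$ or $k\geq2$, then $Y(k,r)$ is connected and simply connected.
\end{proposition}
\begin{proof}
We use induction on $k$. For $k=0$ the complex is a point. Let $k\geq1$. Regarding the last point as a dummy identifies $Y(k,0)$ with $Y(k-1,1)$, which settles $r=0$.

Let $r\geq1$. Forgetting the cups sends vertices of $Y=Y(k,r)$ to vertices of $X=X(n,r)$. The subcomplex $Y_\iota$ over an injection $\iota$ is a copy of $Y(k,0)$, so it is connected and simply connected.

An edge of $X$ from $\iota$, moving a number from $s$ to $j$, has exactly one lift at each state $a$ of $Y_\iota$. This is the slide from $a$ to $\tau a$, where $\tau=(s\,j)$. Hence $Y$ is connected. If $a$ and $c$ differ by a swap, then $(a,c,\tau c,\tau a)$ bounds a $2$-cell. This follows from Lem.\ \ref{lem:disjoint} if the swap does not involve $j$. Otherwise it follows from Lem.\ \ref{lem:patch}(3), with $e$ the pair formed by $s$ and the dummy.

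The boundary of each $2$-cell of $X$ has a lift which bounds a $2$-cell of $Y$. For a number moving from $s$ through $j$ and $j'$ back to $s$, start at a state with the cup $jj'$. For two numbers moving to $j$ and $j'$, start at a state with $j$ and $j'$ in different cups. Such a state exists, since here $r\geq2$ and so $k\geq2$.

Now let $Z$ be a covering space of $Y$. It is trivial over each $Y_\iota$, with a set of sheets $Z_\iota$. A lift of an edge $\iota\iota'$ gives a bijection $Z_\iota\to Z_{\iota'}$. The cells $(a,c,\tau c,\tau a)$ show that this bijection does not depend on the lift. By the previous paragraph these bijections define a covering of $X$. That covering is trivial, and hence so is $Z$.
\end{proof}

\begin{shaded}
\begin{theorem}\label{thm:B}
For the Brauer monoid $\Br_n$ with $n\geq5$, the maximal subgroups in rank $r\leq n-4$ are $\Z\times\Sym_r$ in $\IG(E)$, and $\Z/2\times\Sym_r$ in $\PG(P)$.
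\end{theorem}
\end{shaded}
\begin{proof}
Let $G$ be a vertex group of $\M_r$. The map $\pi:G\to\Sym_r$ is onto because $Y(k,r)$ is connected.

Modulo $\delta$, opposite flips are mutually inverse and the boundaries of triangles and squares are trivial. By Lem.\ \ref{lem:gen}, an element of $\ker\pi$ is represented modulo $\delta$ by a closed path of flips which returns every number to its place. This is a closed path in $Y(k,r)$, so it is trivial modulo $\delta$ by Prop.\ \ref{prop:Y}. Thus $\ker\pi=\langle\delta\rangle$. Since $\ell(\delta)=1$, the map $(\ell,\pi):G\to\Z\times\Sym_r$ is an isomorphism.

By Lem.\ \ref{lem:gen} the vertex group of $\Ms(\Br_n)$ is $G/\langle\delta^2\rangle$. Now apply Thm.\ \ref{thm:univ}.
\end{proof}

\section{The Temperley--Lieb monoid}

In this section $S=\TL_n$ and $r\leq n-4$. States, flips and pivots are taken in $\TL_n$. There are no triangles, so we compare defects by Lem.\ \ref{lem:defect}. We write $z(\mu)$ for the defect of a flip $\mu$ at its starting state.

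\subsection{Planar patches}

\begin{lemma}\label{lem:TLlink}
Linked flips have the same defect.
\end{lemma}
\begin{proof}
Let the flips lead from $a$ to $c$ and to $d$, and let $W$ be the union of their three units. The cups of $a$, $c$ and $d$ connect $W$, and these states are planar. So a cup outside $W$ has either all or none of $W$ under it, and none if $W$ contains a free point. Likewise a free point outside $W$ has all of $W$ on one side. Hence a state of the patch is planar exactly when its restriction to $W$ is.

Number $W$ from left to right, giving the dummy, if present, the number $6$. The planar states of the patch are
\[
\begin{gathered}
A=12|34|56\,,\qquad B=23|45|16\,,\\
C_1=12|45|36\,,\qquad C_2=23|56|14\,,\qquad C_3=34|16|25\,.
\end{gathered}
\]
Each $C_i$ is adjacent to $A$ and $B$, and there are no other adjacencies. No point of $W$ lies under $12$, $23$, $34$ or $45$, so Lem.\ \ref{lem:planar} applies to these cups.

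Thus $C_1=12\cdot B$, $C_2=23\cdot A$ and $C_3=34\cdot B$ are pivots of $A,B$. For $i\neq j$, one of $C_i,C_j$ contains $12$ or $34$, and one contains $23$ or $45$. By Lem.\ \ref{lem:patch}(1) the resulting pivots of $C_i,C_j$ are $A$ and $B$. So each $(A,C_i,B,C_j)$ is a square, and it is even by Lem.\ \ref{lem:defect}(3). The two given flips are adjacent sides of one of these squares.
\end{proof}

\subsection{Zones}

The free points of a state divide the remaining points into intervals, possibly empty. We call them \emph{zones} and number them $0,\dots,r$. A flip acts on two cups of one zone, or on a cup and a free point bounding its zone. We say that the flip \emph{belongs} to that zone.

\begin{proposition}\label{prop:TL}
All flips at a given state have the same defect.
\end{proposition}
\begin{proof}
First consider a zone of a state $a$ containing at least two cups. Two units carry at most one planar flip, so the swaps of the zone are the edges of a simple graph on its cups. If consecutive points $i,i+1$ lie in different cups, then $\{i,i+1\}\cdot a$ is a swap of these cups. So the graph is connected. Edges with a common vertex are linked, and every slide of the zone is linked to a swap. By Lem.\ \ref{lem:TLlink}, all flips belonging to this zone have the same defect.

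Next we show that $z(\mu)=z(\nu)$ whenever $\mu$ and $\nu$ belong to zones $\alpha<\beta$. We use induction on $\beta-\alpha$, for all states at once. Let $s$ be the free point on the left of zone $\beta$, and let $\nu_0$ be the slide from $a$ to $d=\{s,s+1\}\cdot a$. We claim that $z(\mu)=z(\nu_0)$ for every flip $\mu$ of zone $\alpha$.

If $\mu$ involves $s$, then $\mu$ and $\nu_0$ are linked. Otherwise they span a square, by Lem.\ \ref{lem:disjoint}. At its corner $d$ one side belongs to zone $\alpha$. The other acts on the new cup $\{s,s+1\}$ and belongs to zone $\beta-1$. If $\beta-1=\alpha$, this zone has at least two cups, and the square is even at $d$ by the first paragraph. If $\beta-1>\alpha$, it is even at $d$ by induction. The claim follows from Lem.\ \ref{lem:defect}(2).

By the mirror argument there is a slide $\mu_0$ of zone $\alpha$ with $z(\mu_0)=z(\nu)$ for every flip $\nu$ of zone $\beta$. Hence $z(\mu)=z(\nu_0)=z(\mu_0)=z(\nu)$, which completes the induction.

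Finally, $a$ has at least two cups. If they all lie in one zone, the first paragraph applies. Otherwise at least two zones carry flips, and two flips of the same zone can both be compared with a flip of another.
\end{proof}

\begin{shaded}
\begin{theorem}\label{thm:TL}
For the Temperley--Lieb monoid $\TL_n$, the maximal subgroups of $\IG(E)$ in rank $r\leq n-4$ are infinite cyclic.
\end{theorem}
\end{shaded}
\begin{proof}
Every state $a$ admits a flip. Let $z_a$ be the common defect given by Prop.\ \ref{prop:TL}. Since $z(a,c)\mm_{ac}=\mm_{ac}z(c,a)$, Lem.\ \ref{lem:gen} shows that $z$ is central and that killing it yields the symmetric quotient.

By \cite[Thm.\ 9.1]{EGMR1} we have $\PG(P)\cong\TL_n$, whose subgroups are trivial. So by Thm.\ \ref{thm:univ} the vertex group of $\M_r$ at $a$ is generated by $z_a$. It is infinite because $\ell(z_a)=2$.
\end{proof}

\section{The partial Brauer monoid}

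In this section $S=\PB_n$ and $r\leq n-4$. Fixing a set of dots gives a $*$-embedding of a smaller Brauer monoid into $\PB_n$. It preserves friends and pivots, so the relations found above hold among the states with these dots.

\subsection{States with given free points}

For an $r$-element set $I\subseteq[n]$, any two states whose set of free points is $I$ are friends. Let $\M_I$ be the subgroupoid of $\M_r$ generated by the arrows $\mm_{ab}$ between such states. By the proof of Lem.\ \ref{lem:gen}, it is generated by cuts, joins and swaps.

\begin{lemma}\label{lem:fibre}
All cuts and joins at a state $a$ of $\M_I$ have the same defect $\eta_a$. It generates the vertex group of $\M_I$ at $a$, and $\eta$ is central in $\M_I$.
\end{lemma}
\begin{proof}
Identify these states with their sets of cups, and write $+$ for adding cups. Let $o$ be the state without cups. Put $[a,b]=\mm_{oa}\mm_{ab}\mm_{ob}^{-1}$. These loops at $o$ again satisfy \eqref{eq:med}.

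If $c\subseteq a$, then acting on $a$ by the dots of $c$ shows that $c$ is a pivot of $o,a$. So $[c,a]=1$. For a cup $e$ put $y_e=[e,o]$. If $e$ is disjoint from the cups of $c$, then both $o$ and $c+e$ are pivots of $e,c$. Hence
\[
[c+e,c]=y_e\,.
\]

Consider a swap between $a=w+12+34$ and $b=w+14+23$, where $1,2,3,4$ stand for any four points outside $I$. Put $c=w+12$. Acting on $b$ by the cup $12$, or by the dots $3$ and $4$, shows that $a$ and $w$ are pivots of $c,b$. Therefore
\[
[c,a][a,b]=[c,w][w,b]\,,\qquad[b,a][a,c]=[b,w][w,c]\,.
\]
The first equation says $[a,b]=y_{12}$. Likewise $[b,a]=y_{14}$. Since $w+23$ is a pivot of $b,w$, we have $[b,w]=y_{14}y_{23}$. The second equation then says $y_{14}y_{34}=y_{14}y_{23}$.

So overlapping cups have the same $y_e$, and all $y_e$ equal one loop $y$. For a cut, join or swap the bracket is thus $1$ or $y$. The lemma follows, with $\eta_a=\mm_{oa}^{-1}\,y\,\mm_{oa}$.
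\end{proof}

\subsection{Moving the free points}

\begin{shaded}
\begin{theorem}\label{thm:PB}
For the partial Brauer monoid $\PB_n$, the maximal subgroups in rank $r\leq n-4$ are $\Z\times\Sym_r$ in $\IG(E)$, and $\Sym_r$ in $\PG(P)$.
\end{theorem}
\end{shaded}
\begin{proof}
Outside the support of a slide there are at least two points which are not free. So some cut or join is disjoint from the slide. By Lems.\ \ref{lem:disjoint} and \ref{lem:defect}(1) the slide commutes with $\eta$. Hence $\eta$ is central in $\M_r$. It satisfies $\ell(\eta)=1$ and $\pi(\eta)=1$.

Let $G$ be a vertex group of $\M_r$. We claim that $\pi$ induces an isomorphism $G/\langle\eta\rangle\cong\Sym_r$. For $r=0$ this is Lem.\ \ref{lem:fibre}, so let $r\geq1$. Modulo $\eta$, each $\M_I$ has exactly one arrow between any two objects. Collapsing each $\M_I$ to a point gives a groupoid $\overline\M$ with vertex group $G/\langle\eta\rangle$. It is generated by the slides.

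Fix $s\in I$ and $j\notin I$. A slide moving the free point $s$ to $j$ starts at each state of $\M_I$ in which $j$ lies in a cup. These states are connected by swaps, and by cuts and joins not involving $j$. Indeed, we can cut all other cups, and then change the partner of $j$ by a join, a swap and a cut. Each such step forms a square with the slides at its two ends, as in the proof of Prop.\ \ref{prop:Y}. So all these slides give the same arrow of $\overline\M$. In this way each directed edge of $X(n,r)$ determines an arrow of $\overline\M$.

Consider an edge of $X(n,r)$ followed by its reverse, or the boundary of a $2$-cell. As in Prop.\ \ref{prop:Y}, it lifts to a closed path of slides among numbered states with two cups and fixed dots. By the proof of Thm.\ \ref{thm:B} for $\Br_{r+4}$, this path gives a power of $\delta$. Now $\delta=tz^{-1}$ can be computed in a triangle of swaps, so it is trivial in $\overline\M$.

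We thus have a functor from the fundamental groupoid of $X(n,r)$ to $\overline\M$. A loop of $\overline\M$ inducing the identity permutation comes from a closed path in $X(n,r)$, and so is trivial. Every permutation occurs because $X(n,r)$ is connected. This proves the claim.

By Lem.\ \ref{lem:length} it follows that $(\ell,\pi):G\to\Z\times\Sym_r$ is an isomorphism. The element $\eta$ is a defect, and $\pi$ factors through $\Ms(\PB_n)$. So the vertex group of the latter is $\Sym_r$. Now apply Thm.\ \ref{thm:univ}.
\end{proof}

\end{document}
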